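# Hereditary polytopes and the Klein four-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** An abstract polytope is *hereditary* if every automorphism of every facet extends to the polytope. Mixer, Schulte and Weiss classified the flag orbits of hereditary polytopes whose facets are regular or chiral. We derive their whole classification from one observation: the Klein four-group acts transitively on the flag orbits. The five cases correspond to its five subgroups. We also give a short proof of their theorem on the alternating construction, under weaker hypotheses, and correct that theorem in one case.

## 1. Known results and what is new

The central result of Mixer, Schulte and Weiss [9] is the following classification, which combines their Theorems 1–3. A polytope is in *class* $2_I$ if it has two flag orbits and $i$-adjacent flags lie in the same orbit exactly when $i\in I$. *Chiral* means class $2_\emptyset$, and *regular* means one flag orbit.

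**Theorem A.** *Let $P$ be a hereditary $n$-polytope each of whose facets is regular or chiral. Then one of the following holds.*

1. *All facets are regular, and $P$ is regular or in class $2_{\{0,\dots,n-2\}}$.*
2. *All facets are chiral, and $P$ is chiral, is in class $2_{\{n-1\}}$, or has four flag orbits.*

*Conversely, every $n$-polytope that is regular or in class $2_{\{0,\dots,n-2\}}$ is hereditary and has regular facets.*

The only earlier proof I know is the original one. It establishes transitivity on $(n-3)$-faces and constructs an involution in each facet around such a face. It then determines the dihedral group induced on the co-face and splits into cases by the parity of that polygon. This is done once for regular facets and again for chiral facets. A third argument excludes a mixture of the two. The easy converse also follows from the general theory of two-orbit polytopes [6].

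The contributions of this paper are as follows.

- **One short proof of all of Theorem A** (Section 3). It needs no face-transitivity, stabilisers, co-faces or parity cases. It treats regular, chiral and mixed facets at once, and uses only immediate consequences of the definition of a polytope.
- **A short proof for the main construction of [9]**, its Theorem 5 (Section 4). One formula for the flags gives polytopality, the automorphisms and the exact condition for heredity.
- **A correction.** Theorem 5 of [9] also asserts heredity when the input is chiral with regular facets or vertex-figures. We prove that heredity always fails in that case. Section 5 gives such an input satisfying all the hypotheses of [9].

Our tool, the action of flag adjacency on flag orbits, is standard. It is the *symmetry type graph* of Cunningham, del Río-Francos, Hubard and Toledo [1], who also exploit commuting adjacencies. The new point is that heredity collapses this action to two commuting involutions.

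## 2. Conventions

Polytopes are abstract polytopes in the sense of [8, Section 2A], finite or infinite. Thus a polytope is a bounded graded poset that satisfies the diamond condition and is strongly flag-connected. We write $\Gamma(P)$ for the automorphism group and $P/x$ for the vertex-figure at $x$. Let $r_i$ send each flag to its $i$-adjacent flag. We use three basic facts.

**(F1)** The $r_i$ are involutions and generate a group that is transitive on flags. If $|i-j|\ge2$, then $r_ir_j=r_jr_i$.

**(F2)** The automorphisms are exactly the permutations of the flags that commute with every $r_i$. In particular, an automorphism is determined by the image of one flag.

**(F3)** Identify the flags of a facet or vertex-figure $M$ with the flags of $P$ through that facet or vertex. An automorphism of $P$ taking one flag of $M$ to another restricts to an automorphism of $M$. Hence, for any flag $\Phi$ of $M$, an element $\alpha\in\Gamma(M)$ extends to $P$ if and only if $\Phi$ and $\alpha\Phi$ lie in the same $\Gamma(P)$-orbit.

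## 3. Proof of Theorem A

Polytopes of rank at most 2 are regular, so assume $n\ge3$. By (F1) and (F2), the $r_i$ permute the set $X$ of flag orbits of $P$ and generate a transitive group on it.

Let $\Phi$ be any flag, let $F$ be its facet, and let $i\le n-2$. Since $F$ is regular or chiral, the two neighbours $r_0\Phi$ and $r_i\Phi$ of $\Phi$ lie in the same $\Gamma(F)$-orbit. By heredity they lie in the same $\Gamma(P)$-orbit. So

$$r_0,\ r_1,\ \dots,\ r_{n-2}\ \text{ all induce the same permutation } u \text{ of } X.$$

Let $v$ be the permutation induced by $r_{n-1}$. Then $u^2=v^2=1$, and $uv=vu$ because $r_0$ commutes with $r_{n-1}$. A transitive abelian permutation group acts freely, so $|X|=|\langle u,v\rangle|$.

By heredity and (F3), $u$ fixes the orbit of $\Phi$ exactly when an automorphism of $F$ takes $\Phi$ to $r_0\Phi$, that is, exactly when $F$ is regular. As the action is free, all facets are regular if $u=1$ and all are chiral if $u\ne1$. The possibilities are therefore these:

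| relations | facets | $P$ |
|---|---|---|
| $u=v=1$ | regular | regular |
| $u=1\ne v$ | regular | class $2_{\{0,\dots,n-2\}}$ |
| $u=v\ne1$ | chiral | chiral |
| $u\ne1=v$ | chiral | class $2_{\{n-1\}}$ |
| $1,u,v$ distinct | chiral | four flag orbits |

Conversely, if $P$ is regular or in class $2_{\{0,\dots,n-2\}}$, then all flags through a given facet lie in one orbit. By (F3), that facet is regular and all its automorphisms extend. ∎

The two supplementary statements in [9] follow at once.

- In the last row, the four orbits are represented by $\Phi$, $r_0\Phi$, $r_{n-1}\Phi$ and $r_0r_{n-1}\Phi$, for any flag $\Phi$.
- If some $(n-3)$-face lies in an odd number $q$ of facets, then $(r_{n-2}r_{n-1})^q$ fixes a flag. Hence $uv=(uv)^q=1$, and $P$ is regular or chiral. For regular facets this is [9, Proposition 4]. For chiral facets it excludes class $2_{\{n-1\}}$, which the argument in [9] leaves open for odd $q$.

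## 4. The alternating construction

Let $P$ be a regular or chiral 4-polytope with facets $K$ and vertex-figures $L$. Assume that its 2-faces are squares and that its edge graph is simple and bipartite. Flags at even distance are equivalent in $P$, so by (F3) each of $K$ and $L$ is regular or chiral. Both are regular if $P$ is.

Colour the two classes of vertices red and yellow, and write $\Gamma^c$ for a group of colour-preserving automorphisms. Below, $x$ denotes a red vertex, $y$ a yellow vertex, $S$ a square and $F$ a facet of $P$.

The poset $P^a$ of [9] has the following proper faces.

| rank | face | meaning |
|---|---|---|
| 0 | $y$ | a yellow vertex |
| 1 | $S$ | the yellow diagonal of $S$ |
| 2 | $(x,F)$ with $x<F$ | the vertex-figure of $F$ at $x$ |
| 3 | $F^a$ or $x^a$ | the halved facet $F$, or the vertex-figure of $P$ at $x$ |

Its order is generated by

$$y\prec S\ \text{ if } y<S,\qquad S\prec(x,F)\ \text{ if } x<S<F,\qquad (x,F)\prec F^a,\qquad (x,F)\prec x^a,$$

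with a least and a greatest face adjoined.

(In [9], faces are named by their vertex sets and incidence is called inclusion. It must be read as above, so that an edge lies on a polygon when it is a side of it. Indeed, the facet $\{4,4\}_{(1,2)}$ in the example of [9] has a complete edge graph, so literal inclusion would also put both diagonals on each square.)

The facet $F^a$ depends only on the coloured polyhedron $F$. An automorphism of $K$ taking a flag $\Phi$ to $r_0r_1\Phi$ exchanges the colours. Hence all the $F^a$ have one isomorphism type $K^a$, and $\Gamma^c(K)$ has index 2 in $\Gamma(K)$.

**Theorem B.**

1. *$P^a$ is a 4-polytope, finite if $P$ is. Its facets are of two kinds, isomorphic to $K^a$ and to $L$, and two of each kind alternate around every edge. Its vertex-figures are isomorphic to the medial of $L$.*
2. *$\Gamma^c(P)$ is exactly the subgroup of $\Gamma(P^a)$ that preserves the kinds of facets. Its index $d$ is 1 or 2. We have $d=1$ if $K^a\not\cong L$, and in particular if $P$ is finite and $|\Gamma(L)|\ne|\Gamma(K)|/2$.*
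3. *If $P$ is regular, then $P^a$ is hereditary with regular facets. It is regular if $d=2$ and in class $2_{\{0,1,2\}}$ if $d=1$.*
4. *If $P$ is chiral, then $P^a$ has $4/d$ flag orbits. It is hereditary if and only if $K$ and $L$ are both chiral, and in that case all its facets are chiral.*

Theorem 5 of [9] assumes more: $P$ is finite, the faces of $P$ and $L$ are determined by their vertex sets, and no two squares share a pair of opposite vertices. Theorem B contains all its conclusions except those refuted by part 4.

The word $r_0r_1r_0$ used below comes from the classical halving operation [8, Section 7B]. For regular inputs, related constructions are treated through C-groups and hypertopes in [10, 11, 13]. Describing an operation by words acting on copies of the flags is in the spirit of [5].

**Proof.** *Step 1: flags.* Let $Y$ be the set of *yellow flags* of $P$, those whose vertex is yellow, and put $s=r_0r_1r_0$. A flag of $P^a$ has the form $y\prec S\prec(x,F)\prec Z$. The vertices $x$ and $y$ are adjacent in the square $S$, so $\Phi=(y,xy,S,F)$ belongs to $Y$. Put $k=1$ if $Z=F^a$ and $k=3$ if $Z=x^a$. This identifies the flags of $P^a$ with the pairs $(\Phi,k)\in Y\times\{1,3\}$.

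Each face of the flag can be changed in exactly one way while the others are kept:

- $y$ becomes the other yellow vertex of $S$;
- $S$ becomes the other square of $F$ on the edge $xy$ (this edge is unique, as the graph is simple);
- in $(x,F)$, if $k=1$ then $x$ becomes the other red vertex of $S$, and if $k=3$ then $F$ becomes the other facet on $S$;
- $F^a$ and $x^a$ are exchanged.

So the diamond condition holds, and the adjacency maps of $P^a$ are

$$
\begin{aligned}
t_0(\Phi,k)&=(s\Phi,k), & t_1(\Phi,k)&=(r_2\Phi,k),\\
t_2(\Phi,k)&=(r_k\Phi,k), & t_3(\Phi,k)&=(\Phi,4-k).
\end{aligned}\tag{1}
$$

We shall use twice the identity

$$(r_0r_1r_0,\ r_0r_2r_0,\ r_0r_3r_0)=(s,\ r_2,\ r_3).\tag{2}$$

*Step 2: sections.* For strong flag-connectivity it suffices to show that every section is flag-connected.

A walk between yellow flags of $P$ uses $r_0$ an even number of times. By (2), it can be rewritten as a word in $s,r_1,r_2,r_3$. So $P^a$ is flag-connected by (1). The same argument without $r_3$ applies to each $F^a$. Every other section lies in a facet $x^a$ or in a vertex-figure, and we now identify these.

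The map $y\mapsto xy$, $S\mapsto S$, $(x,F)\mapsto F$ is an isomorphism from the facet $x^a$ to the polyhedron $P/x\cong L$.

The faces of ranks 1, 2 and 3 above $y$ correspond respectively to the edges of $P/y$, to its incident vertex–face pairs, and to its vertices and faces. With the induced order, this is by definition the medial of $P/y$. It is flag-connected by (1), since $r_1,r_2,r_3$ connect the flags through $y$. Its faces are copies of the faces and vertex-figures of $P/y$, so they are polygons. Its vertex-figure at $S$ is the quadrangle with consecutive sides $x_1^a,F_1^a,x_2^a,F_2^a$, where $x_1,x_2$ are the red vertices of $S$ and $F_1,F_2$ are the facets on $S$. This proves part 1.

*Step 3: automorphisms.* By (1) and connectivity, an automorphism of $P^a$ preserves $k$ on every flag or changes it on every flag. Those that preserve $k$ form a subgroup of index $d\le2$. By (1) and (F2), they are the maps $(\Phi,k)\mapsto(g\Phi,k)$, where $g$ is a permutation of $Y$ commuting with $s,r_1,r_2,r_3$.

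Every element of $\Gamma^c(P)$ restricts to such a $g$. Conversely, extend such a $g$ to the other flags of $P$ by $g(r_0\Phi)=r_0g\Phi$. The extension commutes with $r_0$ by definition and with $r_1,r_2,r_3$ by (2). Hence the subgroup is $\Gamma^c(P)$. The same argument without $r_3$ gives

$$\Gamma(F^a)=\Gamma^c(F).\tag{3}$$

If $d=2$, then some automorphism exchanges the kinds of facets, so $K^a\cong L$. In the finite case, (3) gives $|\Gamma(K^a)|=|\Gamma(K)|/2$. This proves part 2.

*Step 4: orbits.* An automorphism taking one yellow flag to another preserves colours. So $\Gamma^c(P)$ is transitive on $Y$ if $P$ is regular. If $P$ is chiral, it has two orbits on $Y$, exchanged by each of the odd words $s,r_1,r_2,r_3$. The same reasoning in a facet, with (3), shows that $K^a$ is regular or chiral according as $K$ is.

Thus $\Gamma^c(P)$ has two orbits on the flags of $P^a$ if $P$ is regular, namely $Y\times\{1\}$ and $Y\times\{3\}$. It has four if $P$ is chiral. Since $\Gamma(P^a)$ acts freely, it has $2/d$ or $4/d$ orbits respectively. For regular $P$ and $d=1$, formula (1) gives the class $2_{\{0,1,2\}}$.

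*Step 5: heredity.* An extension to $P^a$ of a facet automorphism fixes that facet, so it lies in $\Gamma^c(P)$. By (3) and Step 2, $P^a$ is therefore hereditary if and only if all elements of all the groups $\Gamma^c(F)$ and $\Gamma(P/x)$ extend to $P$. (Such extensions automatically preserve colours.) Now apply (F3).

If $P$ is regular, they all extend. If $P$, $K$ and $L$ are chiral, they all move flags an even distance, so again they extend. If $P$ is chiral and $K$ or $L$ is regular, then one of these groups has an element taking a flag $\Phi$ to $r_1\Phi$, and that element does not extend. This proves parts 3 and 4. ∎

## 5. The correction is necessary

This section is not used in the proofs above. It shows that the case in which Theorem B contradicts [9, Theorem 5(a)] does occur. The method, reduction of a hyperbolic rotation group modulo a prime, is that of [12, 14].

**Proposition C.** *There is a finite chiral 4-polytope $P$ with cubes as facets and icosahedra as vertex-figures that satisfies all hypotheses of [9, Theorem 5]. For this $P$, the polytope $P^a$ is not hereditary.*

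We use the following classical facts.

- A cocompact lattice in $\mathrm{PSL}_2(\mathbb C)$ is conjugate into $\mathrm{PSL}_2(E)$ for some number field $E$, and it contains an element whose squared trace is not real [7, Chapter 3].
- A number field has infinitely many prime ideals whose residue fields have prime order.
- For a prime $p>5$, every proper subgroup of $\mathrm{PSL}_2(p)$ is soluble or isomorphic to $A_5$ [2].
- Every automorphism of $\mathrm{PSL}_2(p)$ is conjugation by an element of $\mathrm{PGL}_2(p)$ [3]. In particular it preserves $\operatorname{tr}^2$.

**Proof.** Let $U$ be the tiling $\{4,3,5\}$ of hyperbolic 3-space by cubes. Let $W=\langle\rho_0,\dots,\rho_3\rangle$ be its Coxeter group, and $W^+\le\mathrm{PSL}_2(E)$ its rotation subgroup. Every Coxeter relation contains $\rho_0$ an even number of times, so the edge graph of $U$ is bipartite.

Let $H$ be the colour-preserving subgroup of $W^+$. It is a cocompact lattice, it is normal in $W$, and it contains the rotation group $A_5$ at a vertex. Choose $h\in H$ with $\operatorname{tr}^2h\notin\mathbb R$, and put $h'=\rho_0h\rho_0\in H$. Since $\rho_0$ reverses orientation,

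$$\operatorname{tr}^2h'=\overline{\operatorname{tr}^2h}\ne\operatorname{tr}^2h.$$

Consider the prime ideals of $E$ with residue field of prime order $p>5$. As $W^+$ is finitely generated, all but finitely many of them give a reduction map $\pi:W^+\to\mathrm{PSL}_2(p)$ that keeps these two squared traces distinct and is injective on a finite set prescribed in advance. Put $N=H\cap\ker\pi$, a normal subgroup of finite index in $W^+$. By prescribing a large enough finite set, we arrange that

- $\pi(H)$ properly contains a copy of $A_5$, and so equals $\mathrm{PSL}_2(p)$;
- every nontrivial element of $N$ moves every point by more than 100 cube diameters.

For the second condition, note that only finitely many elements of $W^+$ move some point of a compact fundamental domain by at most that distance, and that $N$ is normal in $W^+$.

If $\rho_0$ normalised $N$, it would induce an automorphism of $H/N\cong\mathrm{PSL}_2(p)$ taking $\pi(h)$ to $\pi(h')$. This is impossible, since their squared traces differ. So the normaliser of $N$ in $W$ is $W^+$.

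Let $P=U/N$. This is a finite tiling of a connected closed manifold. By the displacement bound, the cubes around any vertex form an embedded copy of the corresponding configuration in $U$. Hence $P$ is a polytope with cubical facets and icosahedral vertex-figures. For the same reason its faces are determined by their vertex sets, and no two squares share a pair of opposite vertices. Its edge graph is bipartite because $N\le H$.

Automorphisms of $P$ lift to automorphisms of $U$ that normalise $N$. Thus $\Gamma(P)=W^+/N$, and $P$ is chiral. Since the cube is regular, Theorem B(4) shows that $P^a$ is not hereditary. ∎
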